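\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof that $t$-intersecting hypergraphs admit\\ bounded $(t+1)$-strong colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

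\begin{abstract}
A vertex-colouring of a hypergraph is $c$-strong if each edge $e$ receives at least $\min\set{c,\abs{e}}$ colours. Hendrey, Illingworth, Kam\v{c}ev and Tan proved that boundedly many colours suffice for a $(t+\ell)$-strong colouring whenever there is no sunflower with $p$ petals and fewer than $t$ kernel vertices, and the links of all $t$-sets have bounded $\ell$-strong chromatic number. We give a short proof of this theorem from first principles. By a separate short argument, we show that every $t$-intersecting hypergraph has a $(t+1)$-strong colouring with $4t^2+1$ colours. The previous bound was superexponential.
\end{abstract}

\section{Introduction}

In a proper colouring of a graph, each edge receives two colours. For hypergraphs one can ask for more, and the following definition allows any amount. A colouring of the vertices of a hypergraph $\cH$ is \emph{$c$-strong} if at least $\min\set{c,\abs{e}}$ colours appear on each edge $e$. We write $\chi(\cH,c)$ for the \emph{$c$-strong chromatic number}, the least number of colours in such a colouring.

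Call $\cH$ \emph{$t$-intersecting} if any two of its edges share at least $t$ vertices, and let $\chi(t,c)$ be the supremum of $\chi(\cH,c)$ over all such $\cH$. The equality $\chi(1,2)=3$ goes back to Erd\H{o}s and Lov\'asz~\cite{EL}. Blais, Weinstein and Yoshida~\cite{BWY} began the general study of $\chi(t,c)$. They proved that it is infinite for $t\leq c-2$ and finite for $t\geq c$, and asked what happens at $t=c-1$. Chung~\cite{Chung} and Colucci and Gy\'arf\'as~\cite{CG} dealt with $c=3$, the latter showing that $\chi(2,3)=5$. The question was settled by Hendrey, Illingworth, Kam\v{c}ev and Tan.

\begin{theorem}[{\cite[Theorem~1.2]{HIKT}}]\label{thm:finite}
For every positive integer $c$ we have $\chi(c-1,c)<\infty$.
\end{theorem}

Their main theorem is more general, and needs two further definitions. The \emph{link} $\cH_S$ of a set $S\subseteq V(\cH)$ is the hypergraph on $V(\cH)\setminus S$ whose edges are the sets $e\setminus S$, where $e$ ranges over the edges containing $S$. A \emph{sunflower with $p$ petals} consists of $p$ distinct edges whose pairwise intersections all equal the same set, called the \emph{kernel}.

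\begin{theorem}[{\cite[Theorem~1.3]{HIKT}}]\label{thm:main}
Let $t,\ell,\chi\geq 0$ and $p\geq 2$ be integers. There is an integer $K$ such that $\chi(\cH,t+\ell)\leq K$ for every hypergraph $\cH$ with the following two properties\textup{:}
\begin{itemize}
    \item[\textup{(i)}] every sunflower with $p$ petals in $\cH$ has at least $t$ vertices in its kernel\textup{;}
    \item[\textup{(ii)}] $\chi(\cH_S,\ell)\leq\chi$ whenever $S\subseteq V(\cH)$ and $\abs{S}=t$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:finite} is the case $t=c-1$, $\ell=\chi=1$ and $p=2$, in which (i) says that $\cH$ is $t$-intersecting and (ii) always holds.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{HIKT}. It builds long `split-degenerate' sequences of edges, and uses Ramsey's theorem for graphs and for $3$-uniform hypergraphs to extract configurations called bromeliads. It then chooses minimal bromeliads in a nested sequence of pruned subhypergraphs and reaches a contradiction by a diagonal argument. The purpose of this paper is to give a proof that needs none of these steps. It rests on one lemma about hypergraphs without large matchings, which is proved by choosing a single inclusion-minimal set of vertices, and it uses no outside results.

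We outline the argument in Section~\ref{sec:outline} and give it in full in Section~\ref{sec:proof}. Section~\ref{sec:quadratic} is a quantitative supplement, and is not needed for Theorem~\ref{thm:main}. The bound on $\chi(c-1,c)$ obtained in~\cite{HIKT} is a tower of four exponentials, and Problem~5.1 of that paper asks whether there is an exponential, polynomial or linear one. We show that there is a quadratic one.

\begin{theorem}\label{thm:quadratic}
For every integer $c\geq 2$ we have $\chi(c-1,c)\leq 4(c-1)^2+1$.
\end{theorem}

Since $\chi(c,c)\leq\chi(c-1,c)$, for large $c$ this also improves the bound $\chi(c,c)<\sqrt{c}\,e^c$ of~\cite{BWY}. The proof adapts Alon's method for piercing $d$-intervals~\cite{Alon}.

\section{Proof outline and definitions}\label{sec:outline}

All hypergraphs are finite,\footnote{Theorems~\ref{thm:main} and~\ref{thm:quadratic} extend to infinite hypergraphs with finite edges by compactness, as their hypotheses pass to finite subhypergraphs.} and all colourings are of vertices. An edge \emph{sees} the colours of its vertices. The \emph{product} of colourings $\phi_1,\dots,\phi_k$ gives the vertex $v$ the colour $(\phi_1(v),\dots,\phi_k(v))$. If each $\phi_i$ uses at most $n_i$ colours, then the product uses at most $n_1\cdots n_k$.

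\begin{definition}
A vertex is \emph{solitary} in a colouring if no other vertex of the hypergraph has its colour. A colouring \emph{$c$-settles} an edge $e$ if $e$ sees at least $c$ colours or contains a solitary vertex.
\end{definition}

\begin{remark}\label{rem:product}
Vertices with different colours in some $\phi_i$ have different colours in the product. Hence an edge that is $c$-settled by some $\phi_i$ is $c$-settled by the product.
\end{remark}

Our key lemma says that, in the absence of a large matching, all edges can be $c$-settled with boundedly many colours. There are then boundedly many solitary vertices, and induction on $t$ applied to their links gives Theorem~\ref{thm:main}.

To prove the lemma, we take a minimal set $A$ whose deletion makes many edges pairwise disjoint. An edge that avoids $A$ either meets all of those edges, and so picks up many colours, or is disjoint from one of them, and so is handled by induction on the size of the largest matching. For the edges that meet $A$ we use minimality. Deleting all but one vertex of $A$ does not create a large matching, so induction on $c$ provides $c-1$ colours outside the deleted set. The deleted set itself provides the last colour.

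Three of the ingredients are taken from~\cite{HIKT}: product colourings, giving each petal its own colour (Lemma~3.4 there), and induction on $t$ through the links of boundedly many vertices (Lemma~3.1 there). Minimal choices are also traditional in this problem. A minimal edge gives the classical bound $\chi(1,2)\leq 3$ (see~\cite{BWY}), Colucci and Gy\'arf\'as~\cite{CG} use minimal edges and minimal triples of edges, and~\cite{HIKT} uses minimal bromeliads. What is new is the statement of the lemma and the choice of $A$, which together make an induction on $c$ possible.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the lemma, which involves neither $t$ nor links.

\begin{lemma}[Settling every edge]\label{lem:settle}
For all positive integers $c$ and $p$ there is a positive integer $N(c,p)$ with the following property. If a hypergraph $\cH$ has no empty edge and no $p$ pairwise disjoint edges, then some colouring of $\cH$ with at most $N(c,p)$ colours $c$-settles every edge.
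\end{lemma}

\begin{proof}
We use induction on $c$ and, for fixed $c$, on $p$. One colour is enough if $c=1$ or if $\cH$ has no edges, and the latter covers $p=1$. So suppose that $c,p\geq 2$ and that $\cH$ has an edge. Put $V=V(\cH)$ and $m=\max\set{c,p}$.

Call $A\subseteq V$ a \emph{hub} if there are edges $f_1,\dots,f_m$, not necessarily distinct, such that the sets $f_1\setminus A,\dots,f_m\setminus A$ are pairwise disjoint. The set $V$ is a hub, while $\emptyset$ is not, by the hypotheses on $\cH$. Fix an inclusion-minimal hub $A$, edges $f_1,\dots,f_m$ as above, and a vertex $v\in A$. Let $B=A\setminus\set{v}$. We treat three kinds of edges.

\emph{Edges that meet $A$.} Consider the hypergraph on $V\setminus B$ with edges $e\setminus B$ for $e\in E(\cH)$. As $B$ is not a hub, it has no $m$ pairwise disjoint edges. Nor does it have an empty edge: if $e\subseteq B$, then $m$ copies of $e$ would show that $B$ is a hub. By induction on $c$, some colouring of $V\setminus B$ with at most $N(c-1,m)$ colours $(c-1)$-settles every set $e\setminus B$. Give all of $B$ one new colour, recolour $v$ with a second new colour, and call the result $\alpha$.

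Let $e$ be an edge that meets $A$. If $v\in e$, then $e$ contains a solitary vertex. Otherwise $e$ meets $B$, and the colours on $e\setminus B$ have not changed. So either $e\setminus B$ contains a vertex that was solitary and still is, or $e$ sees $c-1$ colours outside $B$ and another in $B$. In every case $\alpha$ $c$-settles $e$.

\emph{Edges that meet every $f_i\setminus A$.} Let $\beta$ give colour $i$ to the vertices of $f_i\setminus A$ for each $i$, and colour $1$ to all other vertices. An edge of this kind sees $m\geq c$ colours under $\beta$.

\emph{Edges that are disjoint from some $f_i$.} Let $\cG_i$ be the hypergraph on $V$ formed by the edges of $\cH$ disjoint from $f_i$. It has no $p-1$ pairwise disjoint edges, since adding $f_i$ would give $p$ in $\cH$. By induction on $p$, some colouring $\gamma_i$ with at most $N(c,p-1)$ colours $c$-settles every edge of $\cG_i$.

An edge that misses both $A$ and $f_i\setminus A$ is disjoint from $f_i$, so every edge is of one of the three kinds. By Remark~\ref{rem:product}, the product of $\alpha,\beta,\gamma_1,\dots,\gamma_m$ $c$-settles every edge, and we may take
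\[
    N(c,p)=\bigl(N(c-1,m)+2\bigr)\cdot m\cdot N(c,p-1)^m. \qedhere
\]
\end{proof}

It remains to deal with the edges through solitary vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ell$, $p$ and $\chi$, and use induction on $t$. For $t=0$, property (ii) reads $\chi(\cH,\ell)\leq\chi$, so we take $K=\max\set{\chi,1}$. Let $t\geq 1$, put $c=t+\ell$, and let $K'\geq 1$ be the bound for $t-1$.

We may discard the empty edge if there is one. By (i), $\cH$ has no $p$ pairwise disjoint edges. Lemma~\ref{lem:settle} therefore gives a colouring $\phi$ with at most $N=N(c,p)$ colours that $c$-settles every edge. Let $J$ be its set of solitary vertices, so that $\abs{J}\leq N$.

For $v\in J$, the link $\cH_{\set{v}}$ satisfies (i) and (ii) with $t-1$ in place of $t$. Indeed, adding $v$ to each edge of a sunflower in $\cH_{\set{v}}$ gives a sunflower in $\cH$ with one more kernel vertex, and the link of a set $S$ in $\cH_{\set{v}}$ is $\cH_{S\cup\set{v}}$. So $\cH_{\set{v}}$ has a $(c-1)$-strong colouring $\psi_v$ with colours from $\set{1,\dots,K'}$. Extend it by setting $\psi_v(v)=1$.

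The product of $\phi$ and all the $\psi_v$ uses at most $K=N\cdot(K')^N$ colours, and we claim that it is $c$-strong. An edge $e$ that sees fewer than $c$ colours under $\phi$ contains some $v\in J$. Thanks to $\psi_v$, the set $e\setminus\set{v}$ sees at least $\min\set{c-1,\abs{e}-1}$ colours in the product. Since $v$ is solitary, it contributes one more, and so $e$ sees at least $\min\set{c,\abs{e}}$ colours.
\end{proof}

\section{The \texorpdfstring{$(t+1)$}{(t+1)}-strong chromatic number of \texorpdfstring{$t$}{t}-intersecting hypergraphs}\label{sec:quadratic}

Repeated products are expensive. To prove Theorem~\ref{thm:quadratic} we instead place the vertices in a line and use intervals as colour classes. Choosing where to cut the line is then a piercing problem for $d$-intervals, that is, unions of at most $d$ closed intervals. Gy\'arf\'as and Lehel~\cite{GL} showed that a finite family of $d$-intervals with no $k+1$ pairwise disjoint members can be pierced by a number of points depending only on $d$ and $k$. Tardos~\cite{Tardos} and Kaiser~\cite{Kaiser} obtained much better bounds by topological means, and Alon~\cite{Alon} gave a short proof that $2d^2k$ points suffice, using the method of Alon and Kleitman~\cite{AK}.

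We follow the steps of Alon's proof: count endpoints, dualise, and cut into pieces of small weight. The additional point is that the $t$-intersecting property lets us pierce an interval with more than one vertex. We need the minimax theorem in the following form.

\begin{theorem}[von Neumann~\cite{vN}]\label{thm:minimax}
Let $(a_{ij})$ be a finite real matrix and let $\delta$ be real. Suppose that for every probability distribution $\lambda$ on the rows there is a column $j$ with $\sum_i\lambda_i a_{ij}\geq\delta$. Then there is a probability distribution $\mu$ on the columns with $\sum_j a_{ij}\mu_j\geq\delta$ for every row $i$.
\end{theorem}

Let $t\geq 1$, and let $\cH$ be a $t$-intersecting hypergraph on $V=\set{1,\dots,n}$ with at least two edges. Then $\abs{e\cap f}\geq t$ for all edges $e$ and $f$, even when $e=f$. An \emph{interval} is now a non-empty set of consecutive elements of $V$, and it is \emph{long} if it has at least two elements. A \emph{frame} is a collection $X$ of at most $t$ pairwise disjoint intervals, at least one of them long, whose union contains an edge. Write $L(X)$ for the union of the long intervals in $X$, and let $R(X)=\set{\max I \colon I\in X}$.

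\begin{lemma}[Piercing the frames]\label{lem:pierce}
Some set $J$ of at most $2t^2$ vertices meets $L(X)$ for every frame $X$.
\end{lemma}

\begin{proof}
We may assume that there is a frame. We first show that any two frames $X$ and $Y$, possibly equal, satisfy
\begin{equation}\label{eq:cross}
    R(Y)\cap L(X)\neq\emptyset \qquad\text{or}\qquad R(X)\cap L(Y)\neq\emptyset. \tag{$*$}
\end{equation}
The unions of $X$ and of $Y$ share at least $t$ vertices, and at most $t-1$ intervals of $X$ are singletons. So some long interval $I\in X$ meets some interval $I'\in Y$. If $\max I'\leq\max I$, then $\max I'\in I$ and the first alternative holds. Otherwise $I'$ contains the two distinct vertices $\max I$ and $\max I'$, so $I'$ is long and the second alternative holds.

Let $\lambda$ be any probability distribution on the frames, and draw $X$ and $Y$ independently from it. By \eqref{eq:cross} and symmetry, $R(Y)$ meets $L(X)$ with probability at least $1/2$. The same is then true for some fixed $Y$. As $\abs{R(Y)}\leq t$, some vertex lies in $L(X)$ with probability at least $1/(2t)$. Apply Theorem~\ref{thm:minimax} to the matrix whose $(X,v)$ entry is $1$ if $v\in L(X)$ and $0$ otherwise. This gives a probability distribution $\mu$ on $V$ with $\mu(L(X))\geq 1/(2t)$ for every frame $X$. Hence every frame has a long interval of measure at least $1/M$, where $M=2t^2$.

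Let $F(v)=\mu(\set{1,\dots,v})$, with $F(0)=0$. For $i\in\set{1,\dots,M}$ let $v_i$ be the least vertex with $F(v_i)\geq i/M$, and put $J=\set{v_1,\dots,v_M}$. If an interval $\set{a,\dots,b}$ has measure at least $1/M$, then $F(a-1)<i/M\leq F(b)$ for some $i\in\set{1,\dots,M}$, and so $a\leq v_i\leq b$. Thus $J$ meets a long interval of every frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Put $t=c-1$. A hypergraph with at most one edge needs at most $t+1$ colours, so let $\cH$ be as above and let $J$ be given by Lemma~\ref{lem:pierce}. Partition $V$ into the singletons of $J$ and the maximal intervals of $V\setminus J$, and give each part its own colour. This uses at most $2\abs{J}+1\leq 4t^2+1$ colours.

Suppose that an edge $e$ sees fewer than $\min\set{t+1,\abs{e}}$ colours. Then $e$ meets at most $t$ parts, and one of them contains two vertices of $e$. These parts form a frame $X$. But every long part avoids $J$, so $J\cap L(X)=\emptyset$, a contradiction.
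\end{proof}

\begin{remark}\label{rem:alon}
The same colouring shows that Lemma~\ref{lem:settle} is also a consequence of the piercing theorems quoted above. For $c,p\geq 2$ and $\cH$ as in that lemma, consider all unions of at most $c-1$ intervals that contain an edge. No $p$ of them are pairwise disjoint. By Alon's bound, applied to the corresponding real intervals and with the piercing points rounded down, they are all met by a set $J$ of at most $2(c-1)^2(p-1)$ vertices. An edge that avoids $J$ must then meet at least $c$ maximal intervals of $V\setminus J$. So one can take $N(c,p)=4(c-1)^2(p-1)+1$.
\end{remark}

\section{Open problems}

Theorem~\ref{thm:quadratic} and the lower bound of Blais, Weinstein and Yoshida~\cite{BWY} give
\[
    2c-1\leq\chi(c-1,c)\leq 4(c-1)^2+1
\]
for all $c\geq 2$. They asked whether the lower bound is the truth. Even the following, which is what remains of Problem~5.1 in~\cite{HIKT}, is open as far as we know.

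\begin{problem}
Is $\chi(c-1,c)=O(c)$\textup{?}
\end{problem}

There is a similar gap in Lemma~\ref{lem:settle}. For $c,p\geq 2$, the complete $(c-1)$-uniform hypergraph on $(c-1)p-1$ vertices has no $p$ pairwise disjoint edges. A colouring that $c$-settles all of its edges has at most $c-2$ vertices that are not solitary, and so uses at least $(c-1)(p-1)$ colours. This is within a factor $O(c)$ of the bound in Remark~\ref{rem:alon}.

\begin{problem}
Does Lemma~\ref{lem:settle} hold with $N(c,p)=O(cp)$\textup{?}
\end{problem}

\end{document}
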